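\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theoremI}{Theorem}
\newtheorem{corollaryI}[theoremI]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Past}{\mathrm{Past}}
\numberwithin{equation}{section}

\begin{document}

\title{Topological ends of stationary planar graphs\\ without integrability assumptions}
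\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a stationary ergodic random graph in the plane with non-crossing straight edges, and let $N_k$ be the number of its components with $k$ ends. Garcia-Sanchez found all possible sequences $(N_k)$ when $G$ is a forest and the number $X$ of edges meeting the unit square is integrable. We find them with both assumptions removed, and we locate the transition between the two classifications. The earlier one holds as soon as $\P(X>t)=o(t^{-1/2})$. With $\P(X>t)=O(t^{-1/2})$, the possible sequences are exactly those of the general classification that have $N_\infty<\infty$, and any larger order of the tail allows the remaining ones. We also give the classification for vertex sets of finite intensity, with no condition on edge lengths. Finally, the same method classifies the ends of percolations on unimodular random properly planar graphs, a problem left open by Garcia-Sanchez. The proofs divide the components into recurrent and transient ones, and control the former with Euler's formula and the non-planarity of $K_{3,3}$.
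\end{abstract}

\noindent\textbf{MSC2020:} 60D05, 60K35.\\
\textbf{Keywords:} stochastic geometry, planar graphs, topological ends, percolation, unimodularity.

\section{Introduction}

Let $G=(V,E)$ be a \emph{random geometric graph} in the plane. This means that $V\subset\R^2$ is locally finite, that $E$ is a set of unordered pairs of distinct vertices, each drawn as a line segment, and that all degrees are finite. Configurations carry the $\sigma$-field generated by vertex and edge counts in bounded Borel sets. Cycles are allowed.

A \emph{ray} is a one-sided infinite simple path. The number of \emph{ends} of a connected component $C$ is the supremum, over finite vertex sets $K$, of the number of infinite components of $C\setminus K$. For $k\in\Z_+\cup\{\infty\}$, let $N_k$ be the number of components with $k$ ends. We call the sequence $(N_k)$ the \emph{end structure} of $G$, and ask which end structures can occur under the following hypotheses.

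\begin{assumption}\label{ass}
The graph $G$ has these two properties.
\begin{itemize}
\item \textbf{Planarity.} Two distinct edges can meet only at a common endpoint.
\item \textbf{Stationarity and ergodicity.} The law of $G$ is invariant and ergodic under the translations of $\R^2$.
\end{itemize}
\end{assumption}

\begin{remark}\label{rem_shift}
By ergodicity, the end structure is almost surely constant. A model that is invariant and ergodic under $\Z^2$ becomes so under $\R^2$ after an independent uniform shift in $[0,1]^2$.
\end{remark}

Let $X$ be the number of edges that meet $[0,1]^2$. Garcia-Sanchez \cite[Theorem 1]{GSa} proved that for forests with $\E[X]<\infty$, the possible end structures are exactly those with
\begin{equation}\label{eq_tame}
N_0\in\{0,\infty\},\qquad N_k=0\ \text{ for }3\le k\le\infty,\qquad N_1\le2,\qquad N_1=2\implies N_2<\infty.
\end{equation}
We call these end structures \emph{tame}.

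\subsection*{Main results}

The first theorem answers the question under Assumption~\ref{ass} alone. In particular, $X$ may be infinite. Write $n_k\coloneqq N_k$ if $N_k<\infty$, and $n_k\coloneqq0$ otherwise.

\begin{theoremI}\label{thm_general}
The end structure of $G$ satisfies the following conditions:
\begin{enumerate}[(i)]
\item $N_k\in\{0,\infty\}$ for $k=0$ and for $3\le k<\infty$;
\item $n_1+n_\infty\le2$, so that both $N_1$ and $N_\infty$ belong to $\{0,1,2,\infty\}$;
\item if $N_1=2$, then $N_2<\infty$ and $N_k=0$ for $3\le k\le\infty$.
\end{enumerate}
Conversely, every sequence satisfying (i)--(iii) is the end structure of a forest satisfying Assumption~\ref{ass}.
\end{theoremI}

We call such sequences \emph{admissible}. The second theorem says how heavy the tail of $X$ must be for each of them to appear. Set
\[\kappa\coloneqq\liminf_{t\to\infty}\frac{\E[X\wedge t]}{\sqrt t}\in[0,\infty].\]

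\begin{theoremI}\label{thm_threshold}
There are three regimes.
\begin{enumerate}[(a)]
\item If $\kappa=0$, the end structure is tame. This applies when $\P(X>t)=o(t^{-1/2})$, and in particular when $\E[\sqrt X]<\infty$.
\item If $\kappa<\infty$, then $N_\infty\le2$. Every admissible sequence with $N_\infty\le2$ is realized by a forest with $\P(X>t)=O(t^{-1/2})$, and hence with $\kappa<\infty$.
\item Let $h:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. Every admissible sequence is realized by a forest with $\P(X>t)=O(h(t)\,t^{-1/2})$.
\end{enumerate}
\end{theoremI}

Thus the condition $\E[X^p]<\infty$ implies \eqref{eq_tame} if and only if $p\ge1/2$. For graphs built on a point process, it is often easier to control vertices than edges. This case is covered by the third theorem.

\begin{theoremI}\label{thm_vertices}
Suppose that $\E[\#(V\cap[0,1]^2)]<\infty$. Then either the end structure is tame, or
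\begin{equation}\label{eq_strips}
N_1=\infty,\qquad N_0,N_2\in\{0,\infty\},\qquad N_k=0\ \text{ for }3\le k\le\infty.
\end{equation}
All these possibilities occur. The alternative \eqref{eq_strips} is excluded if $X<\infty$ almost surely, and also if $G$ is mixing.
\end{theoremI}

The main idea is to single out the \emph{recurrent} components, which return infinitely often to places where few vertices are present. They obey rigid planar constraints whatever the law of $X$. To prove this, we use the \emph{doors} between two components introduced in \cite{GSa}, but we never order them: a minimal covering argument reduces the problem to the non-planarity of $K_{3,3}$. Every other component has a canonical vertex, so each type of them occurs infinitely often or not at all. Integrability enters only afterwards, through a truncated Burton--Keane count.

\subsection*{An application to drainage networks}

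Every factor of a homogeneous Poisson process, possibly with i.i.d.\ marks, is mixing. By Theorem~\ref{thm_vertices}, any planar graph with finite degrees built on its points by a translation-covariant rule therefore has a tame end structure. No moment of the edge length is needed, whereas the corresponding application in \cite{GSa} uses a second moment. The dichotomy for directed forests, proved by Chaika and Krishnan \cite{CK} on the lattice and in \cite[Theorem 2]{GSa} when $\E[X]<\infty$, extends in the same way.

\begin{corollaryI}\label{cor_directed}
Suppose that $G$ is a non-empty forest, oriented in a stationary way so that each vertex has one outgoing edge, and that the second coordinate tends to $+\infty$ along every directed ray. Then either $G$ is a single tree with one or infinitely many ends, or $N_k\in\{0,\infty\}$ for all $k$. In particular, whenever the end structure is tame, $G$ is a single one-ended tree or a union of infinitely many two-ended trees. This last conclusion can fail when $\P(X>t)=O(t^{-1/2})$.
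\end{corollaryI}

\subsection*{Unimodular graphs}

A graph is \emph{properly planar} if it can be drawn without crossings so that each compact set meets finitely many edges. In a second paper \cite[Theorem 1.2]{GSb}, Garcia-Sanchez classified the end structures of invariant percolations on quasi-transitive graphs that have such a drawing compatible with the group action. He left open the extension to unimodular random graphs in the sense of \cite{AL}. Our planar lemmas give this extension, with no invariance required of the drawing.

Let $(\Gamma,\omega,o)$ be a unimodular random network, where $\Gamma$ is infinite, connected and locally finite, and $\omega$ is a subgraph. A further random object is \emph{invariant} if it is jointly unimodular with the network. The network is \emph{hyperfinite} if, for all $r,\varepsilon>0$, there is an invariant partition of the vertices into finite classes such that the ball $B(o,r)$ lies in one class with probability at least $1-\varepsilon$. This is the notion of amenability suited to this setting \cite[Section 8]{AL}.

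\begin{theoremI}\label{thm_unimodular}
Suppose that $(\Gamma,\omega,o)$ is ergodic and that $\Gamma$ is almost surely properly planar. If the network is hyperfinite, the end structure of $\omega$ is tame. Otherwise, it satisfies $N_k=0$ for $3\le k<\infty$, and
\[N_0,N_2\in\{0,\infty\},\qquad N_1,N_\infty\in\{0,1,\infty\},\qquad N_1=1\implies N_2=N_\infty=0.\]
\end{theoremI}

In both cases, the examples of \cite{GSb} realize every triple $(N_1,N_2,N_\infty)$ allowed by the theorem. Note that $N_\infty=2$ is impossible here, although it is admissible in Theorem~\ref{thm_general}.

\subsection*{Other related works}

Counting trifurcations is due to Burton and Keane \cite{BK89}, and we use mass transport as in \cite{BLPS99}. The ribbon-like arrangement of infinite clusters in stationary percolation on $\Z^2$ was described in \cite{BK91}, with a complement by Guiol \cite{Gui}. Proposition~\ref{prop_key}(a) is an analogue for recurrent components. The sampling step in Lemma~\ref{lem_count} is the technique of Clarkson and Shor \cite{CS}. Our examples take from \cite{GSa} the use of a tree, its dual and its contours. They require a tree whose vertices have few descendants; stationary spanning trees with optimally short branches were constructed by Bramson, Zeitouni and Zerner \cite{BZZ}. Unimodular planar graphs are related to stationary drawings in \cite{BT,TT}, but we do not use those results.

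\subsection*{Structure of the paper}

Section~\ref{sec_rec} introduces recurrent components. Section~\ref{sec_doors} proves the constraints of Theorem~\ref{thm_general}, and Section~\ref{sec_rays} those of Theorems~\ref{thm_threshold} and~\ref{thm_vertices} and Corollary~\ref{cor_directed}. The examples are built in Section~\ref{sec_examples}. Theorem~\ref{thm_unimodular} is proved in Section~\ref{sec_unimodular}. Two deterministic planar lemmas are deferred to Section~\ref{sec_planar}.

\section{Recurrent components}\label{sec_rec}

In this section, we deal with graphs whose edges accumulate, and then divide the components into two classes.

Write $Q_n\coloneqq[-n,n]^2$. We identify an infinite component with the union of its edges, so that distinct infinite components are disjoint subsets of the plane. Disjointness of rays always refers to vertices. The \emph{least} point of a finite set is taken in the lexicographic order, which commutes with translations. The probability space is taken to be complete.

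Two standard facts will be used often. A stationary point process with finitely many points is almost surely empty. If $\Pi\subset V$ is a translation-covariant function of $G$ with intensity $\lambda\in[0,\infty]$, then $\#(\Pi\cap Q_n)/(4n^2)\to\lambda$ almost surely, by the ergodic theorem.

Call $G$ \emph{proper} if each compact set meets finitely many edges. This event has probability $0$ or $1$, and it has probability $1$ exactly when $X<\infty$ almost surely.

\begin{lemma}\label{lem_improper}
If $G$ is not proper, then $N_k\in\{0,\infty\}$ for every $k$. If $G$ is also mixing, each component is contained in a line.
\end{lemma}

\begin{proof}
Call $\Delta$ a \emph{limit line} if it is the limit of the lines $\Delta_n$ supporting distinct edges $e_n$ that all meet one compact set. Limit lines exist by compactness. Only finitely many edges have an endpoint in a given bounded set. Hence, for every large disk $D$, we have $e_n\cap D=\Delta_n\cap D$ for all large $n$, and the endpoints of $e_n$ lie outside $D$.

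Planarity now has two consequences. Two limit lines cannot cross, since the approximating edges would cross. Also, no finite path of $G$ joins points strictly on opposite sides of $\Delta$, since it would meet the interior of $e_n$ for large $n$.

So all limit lines have the same direction, which is deterministic by ergodicity. Let $p$ be a non-zero linear form vanishing on this direction, and let $P\subset\R$ be the closure of the set of its values on limit lines. The set $P$ is non-empty and stationary, hence unbounded above and below. It follows that $p$ is bounded on each component. If $0<N_k<\infty$, the supremum of $p$ over the $k$-ended components is a real random variable with a translation-invariant law, which is impossible.

The set $P$ is unchanged by translations in $\ker p$. If $G$ is mixing, these act ergodically, so $P$ is deterministic and thus equal to $\R$. Then $p$ is constant on each component.
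\end{proof}

The rest of this section does not require $G$ to be proper.

\begin{definition}[Recurrence]
For an integer $M\ge1$, let $V^M\coloneqq\{v\in V:\#(V\cap(v+Q_1))\le M\}$. A component is \emph{recurrent} if it contains infinitely many points of $V^M$ for some $M$, and \emph{transient} otherwise. Let $W^M$ be the set of $v\in V^M$ whose component contains infinitely many points of $V^M$.
\end{definition}

A unit square contains at most $M$ points of $V^M$. As $M\to\infty$, the sets $V^M$ increase to $V$, and the sets $W^M$ increase to the vertex set of the recurrent components.

\begin{lemma}\label{lem_roots}
One can covariantly select a vertex, called the \emph{root}, in each transient component. Moreover, the following hold almost surely.
\begin{enumerate}[(a)]
\item A covariant subset of $V$ of finite intensity has finitely many points in each transient component.
\item A recurrent component has one, two or infinitely many ends.
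\item If $N_k<\infty$, all $k$-ended components are recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
For a transient component $C$, take the first $M$ for which $C\cap V^M$ is non-empty, and select the least point of this finite set. If $N_k<\infty$, the roots of $k$-ended transient components form a finite stationary point process. This gives (c).

For (a), let each point of the given set send unit mass to the root of its component, if there is one. By stationarity, the mean mass received in $[0,1)^2$ equals the mean mass sent from it, which is finite. So every root receives finite mass.

For (b), a classical argument selects a vertex in any component $C$ with $3\le k<\infty$ ends. Call a finite connected set $K$ \emph{central} if $C\setminus K$ has $k$ infinite components. Two central sets $K,K'$ must intersect. Otherwise each lies in a single component of the complement of the other, and $C\setminus(K\cup K')$ has at least $2(k-1)>k$ infinite components. Hence the central sets of minimal size have a finite union, whose least point we select. The transport used for (a) then shows that $C\cap V^M$ is finite for all $M$.
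\end{proof}

The key property of recurrent components is that they have zero density in the following sense.

\begin{lemma}\label{lem_sparse}
Let $c_n^M$ be the number of components with a vertex in $W^M\cap Q_n$. For each $M$, we have $\E[c_n^M]=o(n^2)$.
\end{lemma}

\begin{proof}
For $v\in W^M$ with component $C_v$, let $s_r(v)\coloneqq\#(C_v\cap W^M\cap(v+Q_r))$. For $n>r$,
\[c_n^M=\sum_{v\in W^M\cap Q_n}\frac1{\#(C_v\cap W^M\cap Q_n)}\le\#\bigl(W^M\cap Q_n\setminus Q_{n-r}\bigr)+\sum_{v\in W^M\cap Q_n}\frac1{s_r(v)}.\]
Therefore
\[\limsup_{n\to\infty}\frac{\E[c_n^M]}{4n^2}\le\E\Bigl[\sum_{v\in W^M\cap[0,1)^2}\frac1{s_r(v)}\Bigr].\]
The last sum has at most $M$ terms, and each decreases to $0$ as $r\to\infty$. We conclude by dominated convergence.
\end{proof}

\section{Links and doors}\label{sec_doors}

This section describes how recurrent components are arranged, and deduces the constraints of Theorem~\ref{thm_general}. We begin with deterministic statements.

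\begin{definition}[Pieces, links and doors]
A \emph{piece} is a non-empty subset of the plane within which any two points are joined by a polygonal path. An \emph{escape} is a polygonal path $[0,\infty)\to\R^2$ tending to infinity. Two disjoint pieces \emph{touch} if there are $x\ne y$ such that one contains $x$ and the other contains the segment $(x,y]$. A \emph{link} of a family of disjoint pieces is a piece that is disjoint from all of them and touches each of them. A link of two pieces is a \emph{door} between them.
\end{definition}

We say that a component $B$ \emph{separates} two other components if they lie in different connected components of $\R^2\setminus B$. The next two lemmas are proved in Section~\ref{sec_planar}.

\begin{lemma}[Contact graphs]\label{lem_contact}
Let $S_1,\dots,S_m$ be disjoint pieces. Join $S_i$ to $S_j$ if they touch. Join $S_i$ to an extra vertex $\infty$ if some escape starts in $S_i$ and avoids the other pieces. The resulting graph is planar.
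\end{lemma}

\begin{lemma}[Separation]\label{lem_sep}
Suppose that $G$ is proper.
\begin{enumerate}[(a)]
\item Let $\A$ consist of two or three infinite components, none of which separates two others. For $A\in\A$, let $O_A$ be the component of $\R^2\setminus A$ that contains the other members. Then $U(\A)\coloneqq\bigcap_{A\in\A}O_A$ is open and connected, and contains a bounded link of $\A$. It also contains every open segment that avoids $\bigcup\A$ and has its endpoints in two different members.
\item A one-ended component does not separate two infinite components.
\end{enumerate}
\end{lemma}

We call $U(A,C)\coloneqq U(\{A,C\})$ the \emph{corridor} between $A$ and $C$. Lemma~\ref{lem_contact} has two combinatorial consequences. The first says that many links require many pieces, even if each link crosses a bounded number of other pieces.

\begin{lemma}\label{lem_count}
Let $\A$ be a family of $c$ disjoint pieces. Let $L_1,\dots,L_b$ be pairwise disjoint pieces, each meeting at most $M$ members of $\A$. Suppose that each $L_i$ is a link of a pair or a triple $\A_i\subset\A$, and that no pair occurs more than twice among the $\A_i$. Then $b\le2^{M+6}c$.
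\end{lemma}

\begin{proof}
Keep each member of $\A$ independently with probability $1/2$. Keep $L_i$ if all members of $\A_i$ are kept and no member meeting $L_i$ is kept. This has probability at least $2^{-M-3}$.

The kept pieces are disjoint. By Lemma~\ref{lem_contact}, the bipartite graph joining each kept $L_i$ to the members of $\A_i$ is planar. Let $b_2$ and $b_3$ count the kept links of pairs and of triples. Euler's bound for bipartite graphs gives $3b_3\le2(b_3+c)$. The links of pairs are the edges of a planar multigraph on $\A$ with multiplicities at most two, so $b_2\le6c$. Hence $b_2+b_3\le8c$, and we take expectations.
\end{proof}

The second consequence replaces the ordering of doors in \cite{GSa}.

\begin{lemma}\label{lem_doors}
Let $A$ and $C$ be disjoint pieces, each containing an escape, and let $\D$ be a family of pairwise disjoint doors between them. Call a door \emph{exposed} if some escape starts in it and avoids $A$, $C$ and all other doors of $\D$.
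\begin{enumerate}[(a)]
\item At most two doors are exposed.
\item Let $\mathcal R$ be a finite family of escapes avoiding $A\cup C$. If each of them meets a door, and each door meets at most $M$ of them, then $\#\mathcal R\le2M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three exposed doors would each be adjacent to $A$, $C$ and $\infty$ in a contact graph. This graph would contain $K_{3,3}$, contrary to Lemma~\ref{lem_contact}. This proves (a).

For (b), take a smallest subfamily $\D'\subset\D$ such that every member of $\mathcal R$ meets a door of $\D'$. By minimality, each door of $\D'$ meets a member of $\mathcal R$ that avoids the other doors of $\D'$. So all doors of $\D'$ are exposed with respect to $\D'$. By (a), $\#\D'\le2$, and thus $\#\mathcal R\le2M$.
\end{proof}

We now combine these lemmas with stationarity.

\begin{proposition}\label{prop_key}
If $G$ is proper, the following hold almost surely.
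\begin{enumerate}[(a)]
\item Among any three recurrent components, one separates the other two.
\item For any two recurrent components $A$ and $C$, there is a finite bound on the number of disjoint rays of $G$ contained in $U(A,C)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix integers $\ell,M\ge1$, and consider the disjoint boxes $B_z\coloneqq2\ell z+(-\ell,\ell)^2$ for $z\in\Z^2$. Call $B_z$ \emph{good} for a set of components if it meets at most $M$ edges and contains a vertex of $W^M$ from each of these components. Given finitely many recurrent components, $B_0$ is good for them once $\ell$, and then $M$, is large enough.

(a) Mark $z$ if $B_z$ is good for some triple of components and contains a link of this triple. Let $n=(2m+1)\ell$. Among the $(2m+1)^2$ boxes in $Q_n$, choose one such link in each marked box. These links are disjoint, and each meets at most $M$ infinite components. Lemmas~\ref{lem_count} and~\ref{lem_sparse} give
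\begin{equation}\label{eq_marks}
(2m+1)^2\,\P(0\text{ is marked})\le2^{M+6}\,\E[c_n^M]=o(m^2).
\end{equation}
So almost surely no site is marked, for any $\ell$ and $M$. If three recurrent components contradicted (a), they would have a bounded link by Lemma~\ref{lem_sep}(a). Then $0$ would be marked for suitable $\ell$ and $M$.

(b) Suppose that $B_z$ is good for a pair $\{A,C\}$. Let $\sigma$ be the segment joining the least vertices of $A$ and of $C$ in $B_z$. The set $\sigma\setminus(A\cup C)$ is a finite union of open segments, and at least one of them has an endpoint in each of $A$ and $C$. Among those, select the one with the least midpoint. As $z$ varies, we obtain a family $\D(A,C)$ of disjoint doors, each meeting at most $M$ edges. The construction commutes with translations by $2\ell\Z^2$.

This time, mark $z$ if $B_z$ contains an exposed door of $\D(A,C)$ for some pair $\{A,C\}$. Choose one such door in each marked box. By Lemma~\ref{lem_doors}(a), no pair is used more than twice, so \eqref{eq_marks} holds again. Hence almost surely no door is exposed, for any pair and any $\ell$ and $M$.

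Now let $A$ and $C$ be recurrent, and choose $\ell$ and $M$ so that $\D(A,C)\neq\emptyset$. By Lemma~\ref{lem_sep}(a), the doors lie in the connected open set $U(A,C)$. Their union is relatively closed in this set, because there is at most one door per box and the endpoints lie in $A\cup C$.

Suppose that a ray in $U(A,C)$ avoids all doors. Follow a polygonal path in $U(A,C)$ from its first vertex to a door, and stop at the first door encountered. The reversed path, followed by the ray, shows that this door is exposed, a contradiction. So every ray in $U(A,C)$ meets a door. By Lemma~\ref{lem_doors}(b), at most $2M$ such rays can be pairwise disjoint.
\end{proof}

\begin{corollary}\label{cor_two}
If $G$ is proper, then almost surely at most two recurrent components have a number of ends in $\{1,\infty\}$.
\end{corollary}

\begin{proof}
Given three such components, one of them, say $B$, separates the other two, $A$ and $C$. By Lemma~\ref{lem_sep}(b), $B$ has infinitely many ends, so it contains arbitrarily many disjoint rays. It meets any open segment that avoids $A\cup C$ and joins $A$ to $C$. Being connected and disjoint from $A\cup C$, it therefore lies in $U(A,C)$. This contradicts Proposition~\ref{prop_key}(b).
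\end{proof}

\begin{proof}[Proof of the constraints in Theorem~\ref{thm_general}]
By Lemma~\ref{lem_improper}, we may assume that $G$ is proper. Parts (b) and (c) of Lemma~\ref{lem_roots} give (i). Lemma~\ref{lem_roots}(c) and Corollary~\ref{cor_two} give (ii).

If $N_1=2$, the two one-ended components $A$ and $C$ are recurrent. By Lemma~\ref{lem_sep}(b), every other infinite component lies in $U(A,C)$. By Proposition~\ref{prop_key}(b), there are finitely many of these components, and each has finitely many ends. Together with (i), this gives (iii).
\end{proof}

\section{Trifurcations and disjoint rays}\label{sec_rays}

We now turn to the integrability assumptions. They are used only to bound one quantity. Let $R_n$ be the largest number of disjoint rays starting in $Q_n$, and set
\[\rho\coloneqq\liminf_{n\to\infty}R_n/n^2.\]
Any fixed translation maps $Q_n$ between $Q_{n-r}$ and $Q_{n+r}$ for some $r$ independent of $n$. So $\rho$ is translation invariant, and hence almost surely constant.

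\begin{lemma}\label{lem_rho}
We have $\rho\le64\kappa^2$. If $V$ has finite intensity, then $\rho=0$.
\end{lemma}

\begin{proof}
Each ray starting in $Q_n$ meets $\partial Q_n$, which is covered by $8n$ unit squares. Since $x\mapsto x\wedge t$ is subadditive,
\[\E[R_n\wedge t]\le8n\,\E[X\wedge t].\]
Let $0<\mu<\rho$ and $n=\lceil\sqrt{t/\mu}\rceil$. As $t\to\infty$, we have $\P(R_n\ge t)\to1$, so the left side is $(1-o(1))t$. This gives $\sqrt\mu\le8\kappa$, and the first claim follows.

Each ray starting in $Q_n$ also contains a vertex of $Q_n$ with a neighbor outside $Q_n$. Such a vertex lies outside $Q_{n-r}$ or is incident to an edge longer than $r$. If $V$ has finite intensity, $\limsup_n\E[R_n]/(4n^2)$ is therefore at most the intensity of the vertices incident to an edge longer than $r$. Degrees are finite, so this intensity tends to $0$ as $r\to\infty$. Fatou's lemma gives $\rho=0$.
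\end{proof}

A \emph{trifurcation} is a finite connected vertex set $K$ in a component $C$ such that $C\setminus K$ has at least three infinite components. The following is a form of the Burton--Keane counting lemma.

\begin{lemma}\label{lem_trif}
If $K_1,\dots,K_b$ are disjoint trifurcations of a locally finite graph, there are $b$ disjoint rays such that the $i$th starts at a neighbor of $K_i$.
\end{lemma}

\begin{proof}
We may assume that the graph is connected. Contract each $K_i$ to a vertex $k_i$, and take a rooted spanning tree of the result. Removing $k_i$ leaves at least three infinite components in the contracted graph, and hence also in the tree. Call a vertex \emph{heavy} if it has infinitely many descendants. Then each $k_i$ has at least two heavy children.

For every heavy vertex, designate one heavy child as preferred. Start the $i$th ray at a heavy child of $k_i$ that is not preferred, and then follow preferred children. These rays are disjoint, because the start of a ray is recovered from any of its vertices by going up to the first vertex that is not preferred. Since each $K_j$ is connected, they lift to disjoint rays of the original graph.
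\end{proof}

\begin{proposition}\label{prop_rho}
The following hold almost surely.
\begin{enumerate}[(a)]
\item If $\rho=0$, every infinite component is recurrent and has at most two ends.
\item If $\rho<\infty$, every component with infinitely many ends is recurrent.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The roots of infinite transient components are the starting points of disjoint rays. Their intensity is thus at most $\rho/4=0$.

Suppose that some component has at least three ends. For some integer $\ell$, the box $(-\ell,\ell)^2$ then contains a trifurcation and all its neighbors with probability $q>0$. By Lemma~\ref{lem_trif}, $R_n$ is at least the number of boxes $2\ell z+(-\ell,\ell)^2\subset Q_n$ with this property. By the ergodic theorem, the proportion of such boxes converges almost surely to a variable of mean $q$. Hence $\rho\ge q/\ell^2>0$.

(b) Let $C$ have infinitely many ends. For every finite vertex set $F$, some trifurcation of $C$ avoids $F$. Indeed, one of the finitely many components of $C\setminus F$, say $D$, has infinitely many ends. Choose a finite connected $K\subset D$ that contains all neighbors of $F$ in $D$ and such that $D\setminus K$ has at least three infinite components. These are also components of $C\setminus K$.

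Suppose that such a component $C$ is transient with positive probability. In each one, select an infinite sequence of disjoint trifurcations as follows. At each step, among the trifurcations avoiding the previous ones, minimize the largest Euclidean distance to the root, and break ties lexicographically. This rule is covariant. By Lemma~\ref{lem_roots}(a), the set $\Pi$ of least points of the selected trifurcations has infinite intensity.

Let $\Pi_r\subset\Pi$ correspond to the trifurcations that have diameter at most $r$ together with their neighbors, and let $\lambda_r$ be its intensity. Lemma~\ref{lem_trif} gives $R_{n+r}\ge\#(\Pi_r\cap Q_n)$, so $\rho\ge4\lambda_r$. Since $\lambda_r\to\infty$, we get $\rho=\infty$.
\end{proof}

\begin{proof}[Proof of the constraints in Theorems~\ref{thm_threshold} and~\ref{thm_vertices}]
Suppose first that $G$ is proper. If $\rho<\infty$, Proposition~\ref{prop_rho}(b) and Corollary~\ref{cor_two} give $N_\infty\le2$. If $\rho=0$, Proposition~\ref{prop_rho}(a) and Corollary~\ref{cor_two} give $N_k=0$ for $k\ge3$ and $N_1\le2$. The end structure is then tame by Theorem~\ref{thm_general}. Since $\kappa<\infty$ forces $G$ to be proper, Lemma~\ref{lem_rho} yields the constraints of Theorem~\ref{thm_threshold} and the proper case of Theorem~\ref{thm_vertices}.

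Now suppose that $V$ has finite intensity and $G$ is not proper. We still have $\rho=0$, so $N_k=0$ for $k\ge3$. By Lemma~\ref{lem_improper}, either $N_1=0$ and the end structure is tame, or \eqref{eq_strips} holds. If $G$ is mixing, each one-ended component lies in a line, and so is a ray. The first vertices of these rays have intensity at most $\rho/4=0$. Hence $N_1=0$.
\end{proof}

The directed case uses a trapping argument like the one in \cite[Section 3]{GSa}.

\begin{proof}[Proof of Corollary~\ref{cor_directed}]
Suppose that $0<N_k<\infty$ for some $k$. Fix $m\in\Z$. For a vertex $v$ below the line $\R\times\{m\}$, let $(x_v,m)$ be the last point of its directed ray on this line. For each $k$-ended component $A$, let $I_A$ be the set of values $x_v$ with $v\in A$. The finite suprema and infima of the sets $I_A$ form a finite stationary point process on $\R$, so there are none. Each non-empty $I_A$ is therefore unbounded on both sides.

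Let $A$ be $k$-ended and let $w\in V$. For large $m$, there are $u,v\in A$ with $x_u<x_w<x_v$. The directed rays of $u$ and $v$ merge, since $A$ is a tree with out-degrees one. Their parts from $(x_u,m)$ and $(x_v,m)$ to the merging point, together with $[x_u,x_v]\times\{m\}$, bound a polygon above the line. The ray of $w$ enters this polygon at $(x_w,m)$, never returns to the line, and is unbounded. So it meets $A$. Thus $G=A$, and $k\in\{1,2,\infty\}$ by Theorem~\ref{thm_general}.

If $k=2$, the unique bi-infinite path is directed, since an outgoing edge leaving it would start a third end. For large $m$, this path has a last point on $\R\times\{m\}$, which contradicts horizontal stationarity. This proves the first claim. The second follows from \eqref{eq_tame}, as all components are infinite. The example for the last claim is given in Section~\ref{sec_examples}.
\end{proof}

\section{Examples}\label{sec_examples}

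This section proves the existence statements. The plan is to draw many disjoint trees side by side along the branches of a single one-ended tree. All examples are invariant under $\Z^2$, and Remark~\ref{rem_shift} is applied at the end.

Let $\xi_1,\xi_2$ be independent Haar-distributed $2$-adic integers. For $x,y\in\Z$, let $\alpha(x)$ and $\beta(y)$ be the $2$-adic valuations of $x-\xi_1$ and $y-\xi_2$, which are almost surely finite. Define a graph $T$ on $\Z^2$ by joining $(x,y)$ to its \emph{parent}, namely
\[(x,y+1)\quad\text{if }\alpha(x)>\beta(y),\qquad\qquad(x+1,y)\quad\text{otherwise.}\]
Let $T^*$ consist of the edges of the dual lattice that do not cross $T$. In a one-ended tree, let $\Past(v)$ be the finite set of vertices whose ray passes through $v$.

\begin{lemma}\label{lem_tree}
Almost surely, $T$ and $T^*$ are one-ended spanning trees of their lattices. For a vertex $v$ of either, $\E[\#\Past(v)\wedge t]=O(\sqrt t)$.
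\end{lemma}

\begin{proof}
The graph $T$ is acyclic, since $x+y$ increases from a vertex to its unique parent. The \emph{level} $\max(\alpha(x),\beta(y))$ does not decrease from a vertex to its parent.

Partition $\Z^2$ into the \emph{$j$-cells} $(x_0,y_0)+\{1,\dots,2^j\}^2$, where $\alpha(x_0),\beta(y_0)\ge j$. Apart from the top right corner, the vertices in the right column of a cell step up, and those in its top row step right. So $T$ induces a spanning tree of each cell, directed towards this corner. Two given vertices lie in different $j$-cells with probability $O(2^{-j})$, so $T$ is connected.

A directed path can leave a $j$-cell only from its top right corner, which has level at least $j$. Thus, if $v$ has level less than $j$, all directed paths to $v$ lie in its $j$-cell. This shows that $T$ is one-ended and that
\begin{equation}\label{eq_past}
\P(\#\Past(v)>4^j)\le2^{1-j}.
\end{equation}

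By planar duality, the dual of a one-ended spanning tree of $\Z^2$ is a one-ended spanning tree; see \cite[Section 12]{BLPS01}. Let $v$ be a dual vertex. With probability at least $1-2^{1-j}$, the four corners of its face lie in one $j$-cell. The edge of $T^*$ from $v$ to its parent then crosses a lattice edge that closes a cycle with $T$ inside this cell. No other edge of $T^*$ crosses the cycle, so $\Past(v)$ lies inside it. Hence \eqref{eq_past} also holds for $T^*$. Integrating the tail gives the claim.
\end{proof}

Following \cite{GSa}, for $\tau\in\{T,T^*\}$ and $0<\delta<1/2$, define the \emph{$\delta$-contour} of $\tau$ as the boundary of $\tau+Q_\delta$, with vertices at the corners of the squares $v+Q_\delta$. It is a bi-infinite path. Indeed, it is infinite and all its degrees are two. It is also connected: the contour of $\Past(v)$ is a polygon, all but one edge of which belong to the contour of $\tau$, and these arcs exhaust the contour of $\tau$ as $v$ moves along a ray.

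\subsection*{Bundles}

Fix $\tau\in\{T,T^*\}$, a set $S\subset\{1,2,\dots\}\cup\{\infty\}$, and a function $h$ as in Theorem~\ref{thm_threshold}(c). We may take $h$ to be integer-valued. We construct a forest called a \emph{bundle}, which comes in a plain and a \emph{capped} version.

For each vertex $v$ of $\tau$, let $\Sigma_v\coloneqq v+Q_{1/10}$. Its \emph{exit side} is the side facing the parent of $v$. At each leaf $v$, place up to two \emph{sources} at fixed interior points of the opposite side.
\begin{itemize}
\item If $S\ne\emptyset$, place a source with a random label in $S$. These labels are i.i.d.\ and independent of $\tau$. Their law charges every element of $S$, and has finite mean if $\infty\notin S$.
\item In the capped version, place a further \emph{special} source, with label $1$.
\end{itemize}
For a source $s$ with label $k_s$ at a leaf in $\Past(v)$, set
\[w_s(v)\coloneqq k_s\wedge h(\#\Past(v)).\]
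Let $F(v)$ be the sum of these numbers over all such sources. Put $F(v)$ equally spaced \emph{exit points} in the interior of the exit side of $\Sigma_v$. Join each to the facing side of the parent's square by a segment parallel to the tree edge. The far endpoints of these segments are the \emph{entry points} of the parent's square. At a leaf, the entry points are the sources.

We connect entry points to exit points by induction from the leaves, so that exactly $w_s(v)$ exit points of $\Sigma_v$ are connected to $s$. By induction, the number $m_s$ of entry points of $\Sigma_v$ connected to $s$ satisfies $1\le m_s\le w_s(v)$. Starting from one corner of the exit side, order the exit points along that side and the entry points along the other three sides. Assign to the entry points, in order, consecutive blocks of exit points. The first entry point of each source $s$ receives a block of size $w_s(v)-m_s+1$, and every other entry point receives a block of size one. Join each entry point to all points of its block. The endpoints of these chords do not interlace on $\partial\Sigma_v$, so the chords do not cross.

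Each source $s$ generates its own tree, in which every vertex has a successor and every vertex other than $s$ has one predecessor. The sizes of its generations are the numbers $w_s(v)$ along a ray of $\tau$, and these increase to $k_s$. So this tree has $k_s$ ends.

In the capped version, add the $\frac15$-contour of $\tau$. Attach each special source to it by the outward perpendicular segment of length $1/10$, subdividing the contour at the attachment point. This yields a bi-infinite path with infinitely many disjoint rays attached.

There are infinitely many leaves. A bundle therefore consists of infinitely many $k$-ended trees for each $k\in S$, and, if it is capped, of one further tree with infinitely many ends. It is planar and lies in $\tau+Q_{1/5}$.

It remains to estimate $F(v)$. If $\infty\notin S$, then $\E[F(v)\mid\tau]\le\mu\,\#\Past(v)$ for some constant $\mu\geq1$. In every case, $F(v)\wedge t\le2h(t)\,(\#\Past(v)\wedge t)$ for $t\geq1$. By Jensen's inequality and Lemma~\ref{lem_tree},
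\begin{equation}\label{eq_F}
\E[F(v)\wedge t]=\begin{cases}O(\sqrt t)&\text{if }\infty\notin S,\\ O(h(t)\sqrt t)&\text{if }\infty\in S.\end{cases}
\end{equation}

\subsection*{All admissible sequences}

Let $(N_k)$ be admissible, and set $S\coloneqq\{k\ge1:N_k=\infty\}$, where $k=\infty$ is allowed. If $n_1=2$, then $S=\emptyset$ and $n_\infty=0$, and we start from $T\cup T^*$. Otherwise, we start from the bundle along $T$ with label set $S$, capped if and only if $n_\infty\ge1$. To this bundle we add:
\begin{itemize}
\item the tree $T^*$, if $n_1=1$;
\item the capped bundle along $T^*$ with empty label set, if $n_\infty=2$.
\end{itemize}
By (ii), these two additions are never both required. In all cases, we then add $n_2$ contours of $T$ with distinct parameters in $(\frac15,\frac14)$. If $N_0=\infty$, we also add the isolated vertices $(\frac14,\frac14)+\Z^2$.

The trees $T$ and $T^*$ are at distance $1/2$ in the supremum norm, so all these parts are disjoint. Their union is a planar forest with the prescribed end structure. It is ergodic, being a factor of the product of the ergodic $2$-adic odometer and an i.i.d.\ field.

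After the uniform shift, $X$ is at most a constant plus $2\sum_vF(v)$. Here $v$ ranges over the vertices of the two lattices in $Q_2$, and $F=0$ where there is no bundle. Since $t\,\P(X>t)\le\E[X\wedge t]$, the estimate \eqref{eq_F} completes the proofs of Theorems~\ref{thm_general} and~\ref{thm_threshold}.

For the last claim of Corollary~\ref{cor_directed}, take the plain bundle along $T$ with $S=\{1\}$, oriented away from the sources. It consists of infinitely many rays. Their heights tend to $+\infty$, because $\alpha$ is unbounded on every half-line, so that each ray of $T$ steps up infinitely often.

\subsection*{Cases with finite vertex intensity}

The examples in \cite[Section 4]{GSa} realize every tame end structure with finite vertex intensity. It remains to realize \eqref{eq_strips}.

For $x\in\Z$, let $x'$ be the one of the two integers $x\pm2^{\alpha(x)}$ with $\alpha(x')=\alpha(x)+1$. For all $x,y\in\Z$, join $(x,\,y-2^{-\alpha(x)-1})$ to $(x',\,y-2^{-\alpha(x')-1})$. The map $x\mapsto x'$ is non-decreasing on each level set of $\alpha$, so these edges do not cross. The integers whose iterates reach $x$ are those in $(x-2^{\alpha(x)},x+2^{\alpha(x)})$, and almost surely any two integers lie in one such interval. Hence each strip $\R\times[y-\frac12,y)$ contains a single one-ended tree.

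If $N_2=\infty$, add the horizontal paths on $\Z\times\{y+\frac18\}$. If $N_0=\infty$, add the isolated vertices $\Z\times\{y+\frac14\}$. This completes the proof of Theorem~\ref{thm_vertices}.

\section{The unimodular setting}\label{sec_unimodular}

This section proves Theorem~\ref{thm_unimodular}. The components of $\omega$ are called \emph{clusters}. A \emph{piece} is now a connected vertex set of $\Gamma$, an \emph{escape} is a ray of $\Gamma$, and two disjoint pieces \emph{touch} if they are adjacent. Lemma~\ref{lem_contact} holds with these meanings, as shown in Section~\ref{sec_planar}. So do Lemmas~\ref{lem_count} and~\ref{lem_doors}, whose proofs use nothing else.

The mass-transport principle says that, for an invariant transport, the mean masses sent and received by $o$ are equal. We use three standard consequences.
\begin{enumerate}[(U1)]
\item A non-empty invariant vertex set is infinite, and one cannot invariantly select a finite non-empty subset of an infinite cluster. In particular $N_0\in\{0,\infty\}$, and the central sets of Lemma~\ref{lem_roots} show that $N_k=0$ for $3\le k<\infty$.
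\item Suppose that an invariant family of finite connected sets is non-empty with positive probability. For some $M$, it has an invariant subfamily of pairwise disjoint sets of size at most $M$, which is infinite with positive probability. To obtain it, give the sets of size at most $M$ i.i.d.\ uniform labels, and keep each set whose label is smaller than those of all other such sets that it meets. Then apply (U1).
\item Let $A$ be an invariantly chosen cluster, and let $S\subset A$ be invariant and non-empty. Assign each vertex of $A$ to its closest point of $S$ in the metric of $A$, breaking ties by i.i.d.\ labels on $S$. The resulting \emph{cells} are connected, and they are finite by mass transport. Hence, for finite $K$, each infinite component of $A\setminus K$ contains infinitely many points of $S$.
\end{enumerate}

\subsection*{The hyperfinite case}

The next lemma plays the role of the identity $\rho=0$.

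\begin{lemma}\label{lem_hyper}
Suppose that the network is hyperfinite. Let $\mathcal K$ be an invariant family of disjoint connected sets of size at most $M$, and let $\delta>0$. Suppose that for any $b$ members, there are at least $\delta b$ disjoint rays starting in these members or at their neighbors. Then $\mathcal K$ is almost surely empty.
\end{lemma}

\begin{proof}
Take a partition given by hyperfiniteness with $r=M$. Call $v$ \emph{deep} if its class contains $B(v,M)$. If a class has $s$ deep vertices in $\bigcup\mathcal K$, it contains at least $s/M$ members together with their neighbors. Each of the corresponding rays leaves the class from a vertex that is not deep. So the class has at least $\delta s/M$ such vertices. Averaging over classes by mass transport gives
\[\frac\delta M\Bigl(\P\bigl(o\in\textstyle\bigcup\mathcal K\bigr)-\varepsilon\Bigr)\le\varepsilon,\]
and we let $\varepsilon\to0$.
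\end{proof}

As the drawing need not be invariant, we cannot choose links in the plane. Instead, we cut them out of the clusters.

\begin{definition}[Plugs and shells]
Let $\A$ be a finite family of one-ended clusters. A \emph{plug} for $\A$ is a finite piece $K$ such that, for each $A\in\A$, the set $K$ meets $A$ and the graph $A\setminus K$ is connected. A \emph{shell} of $K$ is a finite piece $K^+\supset K$ such that, for each $A\in\A$, the neighbors of $K$ in $A\setminus K$ all lie in one component of $(A\cap K^+)\setminus K$.
\end{definition}

A finite piece $K$ that meets every $A\in\A$ becomes a plug once the finite components of each $A\setminus K$ are added to it. Every plug has a shell. Suppose that finitely many plugs for families containing $A$ have disjoint shells. Then removing these plugs from $A$ leaves an infinite piece that touches each of them. Indeed, each passage of a path of $A$ through a plug can be rerouted within its shell, and this detour avoids the other plugs.

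\begin{proof}[Proof of Theorem~\ref{thm_unimodular} in the hyperfinite case]
By (U2) and Lemmas~\ref{lem_trif} and~\ref{lem_hyper}, $\omega$ has no trifurcation. So each cluster has at most two ends.

Suppose that $N_1\ge3$, and apply (U2) to the shells of plugs for triples of one-ended clusters. Take any $b$ of the selected shells, with a plug and a triple for each. Remove from each of the $c$ clusters involved the plugs chosen for it. Each plug is now a link of three of the remaining pieces, and meets at most $M$ others. Lemma~\ref{lem_count} gives $c\ge2^{-M-6}b$. These clusters contain $c$ disjoint rays starting in the shells, which contradicts Lemma~\ref{lem_hyper}. Hence $N_1\le2$.

Suppose that $N_1=2$, with one-ended clusters $A$ and $C$. Subdivide each edge outside $\omega$, so that $A$ and $C$ are not adjacent and finite doors between them exist. By (U2), there is an invariant family $\D$ of disjoint doors of size at most $M$ that is non-empty with positive probability. We work on this event, where $H\coloneqq A\cup C\cup\bigcup\D$ is connected.

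We claim that no ray avoids $H$. Otherwise, some ray meets $H$ only at its first vertex, and this vertex lies in a plug $K\subset H$ for $\{A,C\}$. By (U2), with positive probability there are three such plugs with disjoint shells. They are three exposed doors between what remains of $A$ and of $C$ after their removal. This contradicts Lemma~\ref{lem_doors}(a).

So every ray avoiding $A\cup C$ meets a door of $\D$, and Lemma~\ref{lem_doors}(b) gives $N_2\le2M$. By ergodicity, this bound holds almost surely.
\end{proof}

\subsection*{The non-hyperfinite case}

We first record a criterion for hyperfiniteness.

\begin{lemma}\label{lem_thin}
Let $A$ be an invariantly chosen infinite cluster. Let $A'$ be obtained from $A$ by contracting the classes of an invariant partition into finite connected sets. If almost surely there is a finite bound on the number of disjoint rays in $A'$, then the network is hyperfinite.
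\end{lemma}

\begin{proof}
Let $m$ be this bound, and fix a vertex of $A'$. By Menger's theorem and compactness, the ball of radius $n$ around this vertex is separated from infinity by at most $m$ vertices. These can be taken outside the ball of radius $n-1$. So the vertex is separated from infinity by infinitely many disjoint sets of size at most $m$. Deleting each vertex of $A'$ independently with probability $\eta>0$ thus leaves only finite components.

Map each vertex of $\Gamma$ to a uniformly chosen closest vertex of $A$, and then to $A'$. This map is finite-to-one by mass transport. The preimages of the remaining components and of the individual deleted vertices form an invariant partition into finite classes. The image of $B(o,r)$ lies in a finite connected subgraph of $A'$, which is left intact with probability tending to $1$ as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_unimodular} in the non-hyperfinite case]
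In view of (U1), it suffices to rule out three situations.

\emph{Case 1: $0<N_2<\infty$.} Choose a two-ended cluster $A$ uniformly. Consider the connected sets of minimal size $m$ whose removal leaves two infinite components of $A$. Let $K\subset A$ be any finite connected set whose removal leaves two infinite components. By (U3), each of these components contains one of the minimal sets. Every ray of $A$ starting in $K$ meets the minimal set on the side where it ends, since otherwise that set would not separate the two ends. As $K$ can be arbitrarily large, $A$ has at most $2m$ disjoint rays. This contradicts Lemma~\ref{lem_thin}.

\emph{Case 2: $0<N_1<\infty$ and there are at least two infinite clusters.} Choose a one-ended cluster $A$ uniformly. Let $S$ be the set of vertices of $A$ that start a ray of $\Gamma$ with no other vertex in $A$. This set is non-empty, as there is another infinite cluster. Contracting the cells given by (U3) yields a locally finite one-ended graph $A'$.

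By Lemma~\ref{lem_thin}, with positive probability $A'$ has three disjoint rays. Let $K$ be a finite connected set containing their first vertices. Let $K^+$ consist of $K$ and its neighbors, and let $D$ be the infinite component of $A'\setminus K^+$. The last vertices of the three rays in $K^+$ are distinct cells outside $K$, each adjacent to both $K$ and $D$. Each of these cells contains a point of $S$, and so is adjacent to $\infty$ in the contact graph. This gives a $K_{3,3}$, contrary to Lemma~\ref{lem_contact}.

\emph{Case 3: $2\le N_\infty<\infty$.} Choose uniformly two distinct clusters $A$ and $C$ with infinitely many ends. Let $C'$ be the component of $\Gamma\setminus A$ containing $C$, and let $S$ be the non-empty set of its neighbors in $A$. Take a trifurcation $K$ of $A$ and three infinite components of $A\setminus K$. Each touches $K$, contains a ray, and touches $C'$ by (U3). The contact graph again contains $K_{3,3}$.
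\end{proof}

\section{Proofs of the planar lemmas}\label{sec_planar}

We conclude with the two deterministic statements from Section~\ref{sec_doors}.

\begin{proof}[Proof of Lemma~\ref{lem_contact}]
For each edge of the contact graph, fix a segment or an escape that witnesses it. In each $S_i$, choose a connected finite union of segments $S_i'$ that contains the starting point of its escape, if any, and the parts of the witness segments lying in $S_i$. Take a square whose interior contains all the sets $S_i'$.

Stop the escape from $S_i$ when it first reaches the boundary of the square, and keep the part after its last previous visit to $S_i'$. This part avoids every $S_j'$. All these parts, together with the boundary of the square, form a connected set $S_\infty'$.

The union of $S_1',\dots,S_m',S_\infty'$ is a finite union of segments. After subdivision, it is a finite plane graph in which these sets induce disjoint connected subgraphs, with an edge between two of them for each witness. The contact graph is thus a minor of a planar graph.

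For the version used in Section~\ref{sec_unimodular}, fix any proper drawing of the graph, and take the $S_i'$ to be finite connected subgraphs. Rays leave every compact set, so the same construction applies, with edges of the graph as the witnesses of adjacency.
\end{proof}

For the second lemma we use Janiszewski's theorem \cite[Section 1.1]{Pom}: if two compact subsets of the sphere have connected intersection, and neither separates two given points, then their union does not separate these points.

\begin{proof}[Proof of Lemma~\ref{lem_sep}]
(a) Since $G$ is proper, its components are closed, so $U(\A)$ is open. The sets $A\cup\{\infty\}$ with $A\in\A$ are compact in the sphere and meet only at $\infty$. Applying Janiszewski's theorem once or twice shows that $U(\A)$ lies in one component of $\R^2\setminus\bigcup\A$. Conversely, a component that meets $U(\A)$ lies in every $O_A$. So $U(\A)$ is connected.

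Let $\sigma$ be an open segment that avoids $\bigcup\A$ and has its endpoints in two different members. For each $A\in\A$, one of the endpoints lies in a member other than $A$, so $\sigma\subset O_A$. Thus $\sigma\subset U(\A)$.

Each $A\in\A$ is touched by such a segment. To find it, follow a segment from $A$ to another member, stop on first meeting a member other than $A$, and keep the open part after the last visit to $A$. Joining these segments by polygonal paths in $U(\A)$ gives a bounded link.

(b) Let $A,B,C$ be distinct infinite components, with $B$ one-ended. Take an open segment $\sigma$ that avoids $A\cup C$ and joins $A$ to $C$. Extend it by simple escapes within $A$ and within $C$. The result is a simple polygonal line $\gamma$ that tends to infinity in both directions. It divides the plane into two open sides, each with boundary $\gamma$.

The component $B$ can meet $\gamma$ only in $\sigma$, and so only in finitely many edges. Deleting the endpoints of these edges from $B$ leaves finitely many components. Exactly one is infinite, and it lies on one side of $\gamma$. Hence $B\cap H$ is bounded, where $H$ is the other side.

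Take a circle that surrounds $\overline\sigma$ and $B\cap H$, avoids the corners of $\gamma$, and is tangent to none of its segments. It crosses $\gamma$ at finitely many points, all in $A\cup C$, and an odd number of them lie in $A$. The arcs of the circle in $H$ match these points in pairs. One of these arcs therefore joins $A$ to $C$. It avoids $B$, so $B$ does not separate $A$ from $C$.
\end{proof}

\end{document}
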